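# The integral quantum loop algebra of $\mathfrak{gl}_n$: Drinfeld generators and Schur–Weyl duality over every ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du and Fu constructed an integral Hopf form of the quantum loop algebra of $\mathfrak{gl}_n$ and showed that it maps onto the affine quantum Schur algebras. We strengthen both parts of their theorem. First, their form equals the restricted form of Frenkel and Mukhin, which is therefore a Hopf algebra. Second, the full Schur–Weyl duality on affine tensor space holds for all $n\ge2$ and $r\ge 1$, over every commutative ring and for every invertible parameter. For $n<r$, the first nonzero higher self-extension group of tensor space lies in degree exactly $n-1$. The double centralizer and extension results are proved for arbitrary root data.

## 1. Introduction

Let $\mathcal A=\mathbb Z[v^{\pm1}]$, $q=v^2$ and $n\ge2$. Let $\mathbf D$ be the quantum loop algebra of $\mathfrak{gl}_n$ over $\mathbb Q(v)$, realized as the double Ringel–Hall algebra of the cyclic quiver, with the Hopf structure of [DDF]. Put $D=D^+D^0D^-$, where $D^\pm$ are the Hall algebras over $\mathcal A$ and $D^0$ is generated by the $K_i^{\pm1}$ and $\left[{K_i;0\atop t}\right]$. Let $U$ be the $\mathcal A$-algebra generated by $D^0$ and the divided powers $E_i^{(m)},F_i^{(m)}$, $1\le i\le n$. This is Lusztig's form of extended quantum affine $\mathfrak{sl}_n$.

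Let $H(r)$ be the extended affine Hecke algebra of $GL_r$ over $\mathcal A$. Let $\Omega^{\otimes r}=\Omega_n^{\otimes r}$ be affine tensor space, and let $S(n,r)=\operatorname{End}_{H(r)}(\Omega^{\otimes r})$. Throughout, $k$ is a nonzero commutative $\mathcal A$-algebra, and a subscript $k$ denotes base change.

**Theorem** (Du–Fu [DF, Theorems 5.6 and 5.8]). *$D$ is a Hopf $\mathcal A$-subalgebra of $\mathbf D$, and its action gives a surjection $\zeta_r:D\to S(n,r)$.*

This theorem leaves two problems open.

**The restricted form.** Let $x^\pm_{i,s}$ and $g_{i,s}$ be the Drinfeld generators of $\mathbf D$, normalized as in §2.1. Put
$$\sum_{m\ge0}Q_{i,\pm m}u^m=\exp\Big(-\sum_{s\ge1}\frac{g_{i,\pm s}}{[s]}u^s\Big),\qquad [s]=\frac{v^s-v^{-s}}{v-v^{-1}}.$$
Let $U^{\rm res}$ be the $\mathcal A$-algebra generated by $D^0$, the $(x^\pm_{i,s})^{(m)}$ and the $Q_{i,m}$. After extending scalars to $\mathbb C[v^{\pm1}]$, the $Q_{i,m}$ may be replaced by the $g_{i,s}/[s]$, and one obtains the restricted form of Frenkel and Mukhin [FM, §7.2].

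They conjectured that this form is a Hopf subalgebra. Du and Fu asked how it is related to $D$ [DF, Remark 5.7]. The best previous result I know is the classical analogue, for the enveloping algebra of the loop algebra, due to Fu [F, §3].

**The second centralizer.** The other half of Schur–Weyl duality concerns the map
$$\xi:H(r)_k\longrightarrow \operatorname{End}_{S(n,r)_k}(\Omega_k^{\otimes r})^{\rm op}.$$
For $n\ge r$ it is bijective, because $H(r)$ is a summand of $\Omega^{\otimes r}$ [G]. For $2\le n<r$, the best previous results are the following.

- Fu and Hu [FH] proved that $\xi$ is always injective, and that it is bijective when $k$ is a field of characteristic $0$ and $v$ is not a root of unity.
- Fu [F] proved that $\xi$ is bijective when $v=1$ and $k$ is a unique factorization domain.

Both papers deduce a description of the centre of the Schur algebra. They also record a gap in an earlier argument of Pouchin. Affine quantum Howe duality was proved for $m,n\ge r$ by Luo, Xu and Yang [LXY, Theorem 7.5].

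We solve both problems.

**Theorem A.** *$D=U^{\rm res}$. In particular, the Frenkel–Mukhin form is a Hopf subalgebra, already over $\mathbb Z[v^{\pm1}]$. Moreover, $D^+$ is generated by the $E_i^{(m)}$ and the $Q_{n,m}$, $m\ge1$.*

**Theorem B.** *Let $k$ be any nonzero commutative $\mathcal A$-algebra, $n\ge2$ and $r\ge1$.*

1. *$\xi$ is bijective. Moreover,*
$$H(r)_k^{\rm op}\cong\operatorname{End}_{D_k}(\Omega_k^{\otimes r})=\operatorname{End}_{U_k}(\Omega_k^{\otimes r}).$$
2. *The centre of $S(n,r)_k$ is $k[X_1^{\pm1},\dots,X_r^{\pm1}]^{\mathfrak S_r}$.*
3. *$\operatorname{Ext}^i_{S(n,r)_k}(\Omega_k^{\otimes r},\Omega_k^{\otimes r})=0$ for $1\le i\le n-2$. For $i=n-1$, this group is nonzero if and only if $r>n$.*
4. *For every $m\ge2$, the algebras $S(n,r)_k$ and $S(m,r)_k$ act faithfully on $\operatorname{Hom}_{H(r)_k}(\Omega_{m,k}^{\otimes r},\Omega_{n,k}^{\otimes r})$, and each is the full centralizer of the other.*

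Theorem B follows from Theorem C in §3, which treats all root data. We do not determine the Ext groups above degree $n-1$ when $r>n$.

## 2. Proof of Theorem A

### 2.1. Facts used

**(D1)** [DF, §2 and Proposition 2.2]. The algebra $D^+$ has a basis $u_M$ indexed by the nilpotent representations of the cyclic quiver. It is graded by dimension vectors in $\mathbb N^n$. Up to a power of $v$, the product of homogeneous elements is the Hall product
$$u_L\diamond u_N=\sum_M\varphi^M_{L,N}(q)\,u_M,$$
where $\varphi^M_{L,N}$ counts submodules of $M$ isomorphic to $N$ with quotient isomorphic to $L$. The classes $u_\lambda$ of the semisimple representations generate $D^+$, and $u_{me_i}$ is a unit multiple of $E_i^{(m)}$. Also $D^-\cong (D^+)^{\rm op}$. Write $\delta=(1,\dots,1)$.

**(D2)** [DDF, §§2.2–2.3]. There are central primitive elements $z_s\in\mathbf D$ of degree $s\delta$, for $s\ne0$. The algebra $\mathbf D$ is a polynomial ring in them over $U_{\mathbb Q(v)}$. The algebra $\mathbf D^+$ is generated by the $E_i$ and the $z_s$ with $s>0$, and symmetrically for $\mathbf D^-$.

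**(D3)** [DDF, §§3.3–3.6]. $\Omega$ is free over $\mathcal A[X^{\pm1}]$ on weight vectors $\omega_1,\dots,\omega_n$, and $z_s$ acts as $X^s$. The map $\zeta_r$ is the action through the coproduct. As right $H(r)$-modules,
$$\Omega^{\otimes r}\cong\bigoplus_{\lambda\in\Lambda(n,r)}x_\lambda H(r),\qquad x_\lambda=\sum_{w\in\mathfrak S_\lambda}T_w,$$
where $\Lambda(n,r)=\{\lambda\in\mathbb N^n:\sum\lambda_i=r\}$. The summands are the weight spaces.

Write $\omega_{\mathbf j}=\omega_{j_1}\otimes\dots\otimes\omega_{j_r}$. Then $\omega_{\mathbf j}T_a=v\,\omega_{\mathbf js_a}$ if $j_a<j_{a+1}$. Hence the $\omega_{\mathbf j}$ with $\mathbf j$ weakly increasing generate $\Omega^{\otimes r}$ over $H(r)$. So do those with $\mathbf j$ weakly decreasing.

**(D4)** [DF, Theorem 3.1]. $S(n,r)$ has an $\mathcal A$-basis $[A]$ indexed by periodic $\mathbb N$-matrices. The basis elements of $D^\pm$ correspond to strictly triangular matrices $A$, and $\zeta_r$ sends them to unit multiples of $\sum_\mu[A+\operatorname{diag}\mu]$. Consequently, an element of $\mathbf D^\pm$ that preserves the lattice $\Omega^{\otimes r}$ for every $r$ lies in $D^\pm$.

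**(D5)** [Be; BCP, §1]. Quantum affine $\mathfrak{sl}_n$ has Drinfeld generators $x^\pm_{i,s},h_{i,s}$ for $1\le i<n$, with $x^+_{i,0}=E_i$ and $x^-_{i,0}=F_i$. The element $h_{i,s}$ has degree $s\delta$. It is a polynomial in the $E_j$ if $s>0$, and in the $F_j$ if $s<0$.

There are automorphisms $\mathcal T_{\varpi_i}$ sending $x^\pm_{j,s}$ to $x^\pm_{j,s\mp\delta_{ij}}$, up to sign. They are composites of diagram rotations and Lusztig's braid automorphisms $\mathcal T_j$, so they preserve Lusztig's form. In particular, $\mathcal T_{\varpi_1}=\tau\mathcal T_{n-1}\cdots\mathcal T_1$ for a nontrivial rotation $\tau$.

**(D6)** [Da, §7]. Grade $\mathbf D$ by the root lattice of $\mathfrak{gl}_n$. There is a sign $\varepsilon$, depending only on the sign of $s$, such that
$$\Delta(h_{i,s})-h_{i,s}\otimes1-1\otimes h_{i,s}\in\sum_{\beta>0}\mathbf D_{\varepsilon\beta}\otimes\mathbf D_{-\varepsilon\beta}.$$

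On the vector representation $\Omega$, the Drinfeld relations give the usual formulas, for some scalar $c$:
$$x^+_{i,s}\omega_{i+1}=\omega_i(cv^iX)^s,\qquad h_{i,s}\omega_j=\tfrac{[s]}s\big(v^{(i-1)s}\delta_{ij}-v^{(i+1)s}\delta_{i+1,j}\big)\,\omega_j(cX)^s .$$
Since $x^+_{i,\pm1}\in U$ preserve $\Omega$, we have $c\in\mathcal A^\times$. The generators $g_{i,s}$, $1\le i\le n$, $s\neq0$, are the solution of
$$h_{i,s}=v^{(i-1)s}g_{i,s}-v^{(i+1)s}g_{i+1,s},\qquad \sum_{i=1}^n g_{i,s}=\tfrac{[s]}s\,c^sz_s ;\tag{1}$$
compare [DDF, §2.5]. The scalar in the second equation is the normalization for which
$$g_{i,s}\omega_j=\delta_{ij}\tfrac{[s]}s\,\omega_j(cX)^s.\tag{2}$$
Rescaling the $z_s$ is a Hopf automorphism of $\mathbf D$. So the Frenkel–Mukhin conjecture does not depend on this normalization.

### 2.2. The proof

**Step 1. $U$ is generated by $D^0$ and the $(x^\pm_{i,s})^{(m)}$.**

Let $B$ be the algebra they generate. By (D5), $B\subseteq U$. Let $U_{\rm fin}\subseteq B$ be Lusztig's form of quantum $\mathfrak{sl}_n$. The automorphism $\mathcal T_{\varpi_1}$ sends the generators of $U_{\rm fin}$ into $B$. But $\mathcal T_{\varpi_1}(U_{\rm fin})=\tau(U_{\rm fin})$ contains $E_n^{(m)}$ and $F_n^{(m)}$. Hence $B=U$.

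**Step 2. $Q_{i,\pm m}\in D^\pm$ for $m\ge1$.**

Fix the sign of $s$. By (1) and (D2), formula (D6) also holds for $g_{i,s}$. Take $\mathbf j$ weakly increasing if $\varepsilon=1$, and weakly decreasing if $\varepsilon=-1$.

Each correction term in (D6) kills $\omega_{j_1}\otimes(\omega_{j_2}\otimes\dots\otimes\omega_{j_r})$. Indeed, it either kills the first factor or sends it to a multiple of some $\omega_l$, with $l$ not occurring in $\mathbf j$. In the latter case, the image of the second factor has a weight with $l$-th coordinate $-1$, so it is zero.

By induction on $r$ and (2),
$$g_{i,s}\omega_{\mathbf j}=\tfrac{[s]}s\,\omega_{\mathbf j}\sum_{a:\,j_a=i}(cX_a)^s.$$
Therefore
$$\sum_{m\ge0}Q_{i,\pm m}u^m\,\omega_{\mathbf j}=\omega_{\mathbf j}\prod_{a:\,j_a=i}\big(1-(cX_a)^{\pm1}u\big).$$
By (D3), $Q_{i,\pm m}$ preserves $\Omega^{\otimes r}$ for every $r$. It lies in $\mathbf D^\pm$ by (1), and hence in $D^\pm$ by (D4).

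Since $D$ is a subalgebra, Steps 1 and 2 give $U^{\rm res}\subseteq D$.

For the converse, let $\mathfrak m$ be the augmentation ideal of $D^+$. By (D1), each graded piece $(\mathfrak m/\mathfrak m^2)_\lambda$ is spanned by the single element $u_\lambda$.

**Step 3. If $\lambda$ is not a multiple of $\delta$ or of any $e_i$, then $u_\lambda\in\mathfrak m^2$.**

Put $\chi_\lambda=\sum_{\dim M=\lambda}u_M$. We have the standard inversion identity
$$\sum_{\mu\le\lambda}(-1)^{\sum_i\mu_i}\,q^{\sum_i\binom{\mu_i}2}\,\chi_{\lambda-\mu}\diamond u_\mu=0.$$
To check it, let $\sigma\neq0$ be the dimension vector of the socle of $M$. The coefficient of $u_M$ is $\prod_i\sum_a(-1)^aq^{\binom a2}\binom{\sigma_i}a_q$, which vanishes by the $q$-binomial theorem. Thus $u_\lambda$ is a unit multiple of $\chi_\lambda$ modulo $\mathfrak m^2$.

Choose $i\in\mathbb Z/n$ with $\lambda_i>\lambda_{i+1}$. Let $\chi'_\mu$ be the sum of those $u_M$ of dimension $\mu$ for which $M_i\to M_{i+1}$ is injective.

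If $\dim M=\lambda$, then $\ker(M_i\to M_{i+1})$ is nonzero. It is the unique submodule supported at $i$ such that the arrow $i\to i+1$ acts injectively on the quotient. Hence
$$\chi_\lambda=\sum_{m=1}^{\lambda_i}\chi'_{\lambda-me_i}\diamond u_{me_i}\in\mathfrak m^2.$$
(This is a simple instance of Reineke's Harder–Narasimhan recursion.)

**Step 4. $Q_{n,m}$ spans $(\mathfrak m/\mathfrak m^2)_{m\delta}$.**

We use the quantum determinant, as in Lusztig's transfer maps. Let $H(n)$ act on $\mathcal A[t^{\pm1}]$ by $T_a\mapsto-1$ and $X_a\mapsto q^{n-a}t$. This respects the relation $T_aX_aT_a=qX_{a+1}$.

Consider $\Omega^{\otimes n}\otimes_{H(n)}\mathcal A[t^{\pm1}]$. Its summand of weight $(1,\dots,1)$ is $\mathcal A[t^{\pm1}]$, and all other summands are killed by $1+q$. The action of $D$ on the quotient by $\mathcal A$-torsion is therefore a homomorphism $D\to\mathcal A[t^{\pm1}]$. It kills the $E_i$ and $F_i$. After extension of scalars, it sends $z_s$ to $(1+q^s+\dots+q^{(n-1)s})t^s$.

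Since $D$ is a Hopf algebra, we may tensor $m$ such modules. This gives $\psi:D\to\mathcal A[t_1^{\pm1},\dots,t_m^{\pm1}]$ with
$$\psi(E_i)=\psi(F_i)=0,\qquad\psi(z_s)=(1+q^s+\dots+q^{(n-1)s})\sum_at_a^s.$$
By (D2), $\psi$ maps $D^+$ into the ring $\Lambda=\mathcal A[t_1,\dots,t_m]^{\mathfrak S_m}$. It sends degree $j\delta$ to degree $j$, and all other degrees to zero.

As $\psi(h_{i,s})=0$, equation (1) gives $\psi(g_{i,s})=q^{(n-i)s}\psi(g_{n,s})$. The second equation in (1) then gives $\psi(g_{n,s})=\frac{[s]}s\sum_a(ct_a)^s$. Hence
$$\psi(Q_{n,m})=(-c)^m\,t_1\cdots t_m.$$
This element is an $\mathcal A$-basis of $(\Lambda_+/\Lambda_+^2)_m$, where $\Lambda_+$ is the augmentation ideal. Write $Q_{n,m}\equiv\gamma\,u_{m\delta}\pmod{\mathfrak m^2}$ with $\gamma\in\mathcal A$. Applying $\psi$ shows that $\gamma$ is a unit.

By Steps 3 and 4, the $E_i^{(m)}$ and $Q_{n,m}$ span $\mathfrak m/\mathfrak m^2$. By induction on degree they generate $D^+$. The same argument, with $t_a^{-1}$ in place of $t_a$, shows that the $F_i^{(m)}$ and $Q_{n,-m}$ generate $D^-$. With Step 1 this gives $D\subseteq U^{\rm res}$. ∎

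## 3. The duality theorem for arbitrary root data

Fix a reduced root datum. Let $Y$ be its lattice, of rank $\rho$, with roots $\Phi\subset Y$, simple roots $\Pi$ and Weyl group $W$. For $I\subseteq\Pi$, write $\Phi_I$ and $W_I$ for the corresponding subsystem and subgroup.

Let $H$ be the Hecke algebra over $k$ of $W\ltimes Y$. It has basis $T_w$, and $(T_s-q)(T_s+1)=0$ for simple reflections $s$. We use two standard facts.

**(H1)** (Bernstein presentation [L, §3].) $H$ contains the group algebra $P=k[Y]=\bigoplus_y k\theta_y$. The $T_w$, $w\in W$, form a basis of $H$ as a left and as a right $P$-module. For $\alpha\in\Pi$, $s=s_\alpha$ and $f\in P$,
$$fT_s-T_s\,s(f)=(q-1)\frac{f-s(f)}{1-\theta_{-\alpha}}.\tag{3}$$
These relations, together with those of $P$ and of the finite Hecke algebra, present $H$. The ring $Z=P^W$ is central.

**(H2)** Put $x_I=\sum_{w\in W_I}T_w$. The equation $T_sh=qh$ says that $T_w$ and $T_{sw}$ have the same coefficient in $h$, for every $w$. Hence
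$$x_IH=\{h:T_{s_\alpha}h=qh\text{ for all }\alpha\in I\},$$
and similarly for $Hx_I$. The module $x_IH$ is induced from the character $T_s\mapsto q$ of the Hecke algebra of $W_I$. As a right $P$-module it is free and is a direct summand of $H$.

Evaluation at $x_I$ identifies $\operatorname{Hom}_H(x_IH,x_{I'}H)$ with $x_{I'}H\cap Hx_I$. This module is $k$-free on the double coset sums, so its formation commutes with base change.

Let $\mathcal I$ be a nonempty finite list of subsets of $\Pi$. Put
$$M=\bigoplus_{I\in\mathcal I}x_IH,\qquad S=\operatorname{End}_H(M),\qquad J=\sum_{I\in\mathcal I}Hx_IH,\qquad\mathfrak a=J\cap Z.$$

Call $K\subseteq\Pi$ *unavoidable* if $w\Phi_K\cap\Phi_I\ne\emptyset$ for all $w\in W$ and all $I\in\mathcal I$. Let $d\ge1$ be the least size of an unavoidable set. There is no such set exactly when $\emptyset\in\mathcal I$, and then we put $d=\infty$.

Let $\xi:H\to\operatorname{End}_S(M)^{\rm op}$ be the action. Put
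$$\mathcal E^{-1}=\ker\xi,\qquad\mathcal E^0=\operatorname{coker}\xi,\qquad\mathcal E^i=\operatorname{Ext}^i_S(M,M)\quad(i\ge1).$$

**Theorem C.** *For every nonzero commutative $\mathcal A$-algebra $k$, we have $\mathcal E^i=0$ for $i\le d-2$. If $d<\infty$, then $\mathcal E^{d-1}\ne0$.*

For example, suppose $\Phi$ is irreducible. Every $W$-orbit of roots then spans $\mathbb Q\Phi$. So $\xi$ is bijective if and only if some $I\in\mathcal I$ differs from $\Pi$.

The proof shows that $H/J$ is supported in codimension at least $d$ and then uses depth. Fu and Hu [FH] use a codimension-one statement of this kind, under their assumptions on $k$ and $v$. The principle that the grade of such a quotient controls Ext groups appears in Buchweitz [Bu].

## 4. A central regular sequence in $J$

Let $\mathbb F$ be a field that is a $k$-algebra, and let $\kappa$ be the subfield generated by the image of $k$. A *weight* of a left $H_{\mathbb F}$-module is a $k$-algebra map $b:P\to\mathbb F$ that admits a nonzero eigenvector.

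**Lemma 1.** *If $L$ has a weight $b$ with $\operatorname{trdeg}_\kappa\kappa(b(P))>\rho-d$, then $JL\ne0$.*

*Proof.* Let
$$Y_b=\{y\in Y:b(\theta_y)\text{ is algebraic over }\kappa\}.$$
This is a saturated subgroup of $Y$, and the hypothesis gives $\operatorname{rank}Y_b<d$. With $(wb)(f)=b(w^{-1}f)$, we have $Y_{wb}=wY_b$.

For $\alpha\in\Pi$, consider the usual intertwiner $\tau_\alpha=T_{s_\alpha}(1-\theta_{-\alpha})-(q-1)$. Relation (3) gives
$$f\tau_\alpha=\tau_\alpha s_\alpha(f),\qquad\tau_\alpha^2=(q-\theta_\alpha)(q-\theta_{-\alpha}).$$
This has the following consequence.

$(*)$ If $u\ne0$ has weight $b'$ and $\alpha\in\Pi\setminus Y_{b'}$, then $\tau_\alpha u$ is nonzero and has weight $s_\alpha b'$.

The set $\Psi=\Phi\cap Y_b$ is the intersection of $\Phi$ with a subspace. It is therefore $W$-conjugate to some $\Phi_K$ [Bo, VI, §1.7, Proposition 24], and $|K|<d$. Hence there are $I\in\mathcal I$ and $w\in W$ with $w\Psi\cap\Phi_I=\emptyset$.

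Choose such a $w$ of minimal length, with reduced expression $s_{\alpha_l}\cdots s_{\alpha_1}$. Put $w_j=s_{\alpha_j}\cdots s_{\alpha_1}$. If $\alpha_j\in w_{j-1}\Psi$, then $s_{\alpha_j}$ preserves $w_{j-1}\Psi$. Deleting this factor would shorten $w$ without changing $w\Psi$, a contradiction. So $(*)$ applies at every step. Thus $b'=wb$ is a weight of $L$, and $\Phi_I\cap Y_{b'}=\emptyset$.

Let $u\neq0$ have weight $b'$, and put $N=\sum_{g\in W_I}\mathbb F\,T_gu$. By $(*)$, $N$ contains a nonzero vector of weight $gb'$ for every $g\in W_I$.

These weights are distinct. Suppose that $gb'=b'$ with $1\ne g\in W_I$. Then $(g-1)Y\subseteq Y_{b'}$. The pointwise stabilizer in $W_I$ of the fixed space of $g$ is generated by reflections [Bo, V, §3.3]. So the orthogonal complement $(g-1)Y_{\mathbb R}$ of that space contains a root of $\Phi_I$. By saturation this root lies in $Y_{b'}$, a contradiction.

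It follows that $\dim N\ge|W_I|$. The vectors $T_gu$ are therefore linearly independent, and $x_Iu\ne0$. ∎

**Proposition 2.** *If $k$ is Noetherian and $d<\infty$, then $\mathfrak a$ contains a $P$-regular sequence $a_1,\dots,a_d$.*

*Proof.* By Noether's finiteness theorem, $Z$ is Noetherian, and $P$ and $H$ are finite $Z$-modules. Let $\mathfrak P\supseteq\mathfrak aP$ be a prime of $P$, and put $\mathfrak p=\mathfrak P\cap k$. Let $\mathbb F$ be an algebraic closure of the residue field $\kappa(\mathfrak P)$, with canonical map $b_0:P\to\mathbb F$.

The finite $Z$-module $H/J$ has annihilator $\mathfrak a$. So $L=(H/J)\otimes_Z\mathbb F$ is nonzero and finite dimensional. It has a weight $b$, which agrees with $b_0$ on $Z$. Since $P$ is integral over $Z$, the images of $b$ and $b_0$ have the same transcendence degree. As $JL=0$, Lemma 1 gives
$$\operatorname{trdeg}_{\kappa(\mathfrak p)}\kappa(\mathfrak P)\le\rho-d.$$

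Thus $P_{\mathfrak P}/\mathfrak pP_{\mathfrak P}$, which is a localization of $\kappa(\mathfrak p)[Y]$, is a regular local ring of dimension at least $d$. Depth is additive for flat local maps [BH, 1.2.16], so $\operatorname{depth}P_{\mathfrak P}\ge d$. The grade of $\mathfrak aP$ is the infimum of these depths [BH, 1.2.10]. It is therefore at least $d$.

Suppose $a_1,\dots,a_j$ have been chosen, with $j<d$. Then no associated prime of $P/(a_1,\dots,a_j)$ contains $\mathfrak a$. Prime avoidance in $Z$ provides $a_{j+1}$. ∎

## 5. Proof of Theorem C

### 5.1. An annihilation lemma

For an ideal $\mathfrak c\subseteq Z$, put $\bar H=H/\mathfrak cH$ and $\bar M=M/\mathfrak cM$. Let $\bar\xi:\bar H\to\operatorname{Hom}_S(M,\bar M)$ send $h$ to the map $m\mapsto mh$. Fix a projective $S$-resolution $R_\bullet\to M$, and form the complex
$$C(\mathfrak c):\quad\bar H\to\operatorname{Hom}_S(R_0,\bar M)\to\operatorname{Hom}_S(R_1,\bar M)\to\cdots,$$
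with $\bar H$ in degree $-1$. Its cohomology groups are $\ker\bar\xi$, $\operatorname{coker}\bar\xi$, and $\operatorname{Ext}_S^i(M,\bar M)$ for $i\ge1$.

**Lemma 3.** *The ideal $\mathfrak a$ annihilates the cohomology of $C(\mathfrak c)$.*

*Proof.* Let $a\in\mathfrak a$. By the definition of $J$, we can write $a=\sum_l\phi_l(m_l)$ with $\phi_l\in\operatorname{Hom}_H(M,H)$ and $m_l\in M$. Define $S$-linear maps $\sigma_l:M\to S$ by $\sigma_l(m)(m')=m\,\phi_l(m')$. Then
$$ma=\sum_l\sigma_l(m)\,m_l.$$
So multiplication by $a$, which is a central element of $S$, factors through a free $S$-module. It therefore kills $\operatorname{Ext}^i_S(M,-)$ for $i\ge1$.

Let $\bar\phi_l:\bar M\to\bar H$ be the reduction of $\phi_l$. For $g\in\operatorname{Hom}_S(M,\bar M)$ we get
$$g(m)a=m\sum_l\bar\phi_l(g(m_l)),$$
so $ag\in\operatorname{im}\bar\xi$. For $h\in\ker\bar\xi$ we get $ah=\sum_l\bar\phi_l(m_lh)=0$. ∎

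If $d=\infty$, then $1\in\mathfrak a$, and Theorem C follows. From now on $d<\infty$. In §§5.2–5.3 we also assume that $k$ is Noetherian.

### 5.2. Vanishing

Take $a_1,\dots,a_d$ from Proposition 2. This sequence is regular on $H$ and on $M$, since both are free over $P$. Put $C_j=C((a_1,\dots,a_j))$, and let $\mathcal E^i_j$ be its $i$-th cohomology group. Thus $\mathcal E^i_0=\mathcal E^i$.

For $0\le j<d$ there is an exact sequence of complexes
$$0\to C_j\xrightarrow{\,a_{j+1}\,}C_j\to C_{j+1}\to0.$$
By Lemma 3, $a_{j+1}$ acts as zero on cohomology. The long exact sequence therefore gives $\mathcal E_j^{-1}=0$, together with exact sequences
$$0\to\mathcal E_j^i\to\mathcal E^i_{j+1}\to\mathcal E_j^{i+1}\to0\qquad(i\ge-1).$$
Induction on $i$ gives $\mathcal E^i_j=0$ whenever $i+j\le d-2$. This proves the vanishing. The same sequences then give
$$\mathcal E^{d-1}_0\cong\mathcal E^{d-2}_1\cong\dots\cong\mathcal E^{-1}_d.$$

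Until the end of §5.3, bars denote reduction modulo $(a_1,\dots,a_d)$. Each $x_IH$ is a $Z$-module summand of $H$, so its reduction embeds in $\bar H$. Hence
$$\mathcal E^{d-1}\cong\{h\in\bar H:Jh=0\}.\tag{4}$$

### 5.3. Nonvanishing

Let $K$ be unavoidable with $|K|=d$, and let $H^K=\bigoplus_{w\in W_K}PT_w$. Put
$$\mathfrak b=(\theta_{-\alpha}-q:\alpha\in K)\subset P.$$
Since $P$ is free over $k[\mathbb ZK]$, these $d$ generators form a regular sequence, and $P/\mathfrak b\ne0$.

By (3), $\mathrm{St}=P/\mathfrak b$ becomes an $H^K$-module if each $T_{s_\alpha}$, $\alpha\in K$, acts by $-1$. Let $N=H\otimes_{H^K}\mathrm{St}$. The algebra $H$ is free over $H^K$ on a basis containing $1$. Hence $\mathrm{St}\subseteq N$ and $\bar H^K\subseteq\bar H$.

*Claim 1: $JN=0$.*

It suffices to show that $x_IT_w\otimes\mathrm{St}=0$ for $I\in\mathcal I$ and $w\in W$ of minimal length in $W_IwW_K$. Kilmoyer's theorem [GP, 2.1.12] says that
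$$W_I\cap wW_Kw^{-1}=W_{I\cap wK}.$$
This group is nontrivial because $K$ is unavoidable. So there are $\alpha\in I$ and $\beta\in K$ with $T_{s_\alpha}T_w=T_wT_{s_\beta}$. Write $x_I=x'(1+T_{s_\alpha})$. Then $x_IT_w=x'T_w(1+T_{s_\beta})$ kills $\mathrm{St}$, which proves the claim.

In particular, $a_1,\dots,a_d\in\mathfrak b$.

*Claim 2: $H^K\cong\operatorname{Hom}_P(H^K,P)$ as left $H^K$-modules, where the right side is the coinduced module.*

Let $w_K$ be the longest element of $W_K$, and put $\pi(\sum f_wT_w)=f_{w_K}$. The map $h\mapsto\pi(\,\cdot\,h)$ is $H^K$-linear. By (3), $\pi(hf)=\pi(h)\,w_K(f)$ for $f\in P$. Thus
$$\pi\Big(T_w\sum_{g\in W_K}T_gf_g\Big)=\sum_{g\in W_K}\pi(T_wT_g)\,w_K(f_g).$$
When $\ell(w)+\ell(g)\le\ell(w_K)$, we have $\pi(T_wT_g)=\delta_{wg,w_K}$. So the matrix $(\pi(T_wT_g))$ is unitriangular after reordering, and the map is bijective. This proves the claim.

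Reduce Claim 2 modulo $(a_1,\dots,a_d)$ and apply adjunction. We obtain
$$\operatorname{Hom}_{H^K}(\mathrm{St},\bar H^K)\cong\operatorname{Hom}_P(P/\mathfrak b,\bar P)\cong\operatorname{Ext}_P^d(P/\mathfrak b,P)\cong P/\mathfrak b\ne0.$$
The second isomorphism is Rees's lemma [BH, 1.2.4], which applies because the regular sequence $a_1,\dots,a_d$ kills $P/\mathfrak b$. The third comes from the Koszul resolution of $P/\mathfrak b$.

So there is a nonzero $H$-linear map $N\to\bar H$. By Claim 1 its image is killed by $J$. Now (4) gives $\mathcal E^{d-1}\ne0$.

### 5.4. Arbitrary rings

Over $\mathcal A$, both $S$ and $M$ are finite over the Noetherian ring $Z$. So we can take the $R_i$ finitely generated and free. Let $C=C(0)$ be the resulting complex, which consists of free $\mathcal A$-modules.

By (H2), the resolution splits over $\mathcal A$, and $S$ commutes with base change. Hence $C\otimes_{\mathcal A}k$ computes the groups $\mathcal E^i$ for every $k$.

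By §5.2, $H^i(C\otimes V)=0$ for $i\le d-2$ whenever $V$ is a cyclic $\mathcal A$-module. Taking extensions and direct limits, the same holds for every $\mathcal A$-module $V$. In particular it holds for $V=k$.

Finally, let $k_0$ be the image of $\mathcal A$ in $k$. The sequence
$$0=H^{d-2}(C\otimes k/k_0)\to H^{d-1}(C\otimes k_0)\to H^{d-1}(C\otimes k)$$
is exact. Its middle term is nonzero by §5.3, so the last term is nonzero. ∎

## 6. Proof of Theorem B

Take the root datum of $GL_r$, and let $\mathcal I$ correspond to $\Lambda(n,r)$. Then $H=H(r)_k$, $M=\Omega_k^{\otimes r}$ and $S=S(n,r)_k$.

A set $K\subseteq\Pi$ divides $\{1,\dots,r\}$ into intervals. It is avoidable exactly when $\{1,\dots,r\}$ can be coloured with $n$ colours so that no interval repeats a colour. This happens exactly when all intervals have size at most $n$. Hence $d=n$ if $r>n$, and $d=\infty$ otherwise.

Theorem C now gives part (3) and the bijectivity of $\xi$.

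**Part (1).** The Du–Fu surjection gives $\operatorname{End}_{D_k}(M)=\operatorname{End}_S(M)$. It remains to treat $U_k$.

The algebra $\zeta_r(U)$ contains the weight projections $1_\lambda=\zeta_r\big(\prod_i\left[{K_i;0\atop\lambda_i}\right]\big)$. Recall that a matrix is *aperiodic* if each diagonal other than the main one contains a zero. Let $A$ be aperiodic. By [DF, Lemma 8.2], $\zeta_r(U)$ contains $[A]$ plus a combination of elements $[B]$, where each $B$ is not aperiodic and has the same row sums as $A$.

Put $\nu=(r,0,\dots,0)$. Every $\mathbb N$-matrix with row sums $\nu$ has a zero row, so it is aperiodic. Hence the image of $U_k$ contains $1_\nu S=\operatorname{Hom}_H(M,x_\nu H)$.

These maps have zero common kernel. Indeed, $M$ embeds in a free $H$-module, and $x_\nu H$ is faithful by Theorem C applied to the list $(\Pi)$.

Now let $g$ commute with $U_k$, and let $s\in S$. For $u\in1_\nu S$ we also have $us\in1_\nu S$, so
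$$u(gs-sg)=g(us)-(us)g=0.$$
Thus $gs=sg$.

**Part (2).** Since $\xi$ is bijective, the centre of $S$ is the image of the centre of $H$. We check that the latter is $P^W$ over any $k$.

Let $h=\sum f_wT_w$ be central, and take $w$ of maximal length with $f_w\ne0$. Commuting $h$ with $X_i$ gives $f_w\,(w(X_i)-X_i)=0$ for all $i$. For $j\neq i$, the element $X_j-X_i$ is not a zero divisor. Hence $w=1$ and $h\in P$. Comparing coefficients of $T_s$ in $T_sh=hT_s$ then gives $s(h)=h$.

**Part (4).** For a right $H$-module $N$, put $N^*=\operatorname{Hom}_H(N,M)$ and $N^{**}=\operatorname{Hom}_S(N^*,M)$. We claim that evaluation $N\to N^{**}$ is bijective for $N=x_IH$, where $I\subseteq\Pi$ is arbitrary.

For $p\in M$, let $\ell_p\in N^*$ be the map $h\mapsto ph$. Since $M$ is faithful, these maps separate the points of $N$. So evaluation is injective.

Let $\varphi\in N^{**}$. The map $p\mapsto\varphi(\ell_p)$ is $S$-linear, so by part (1) it has the form $p\mapsto ph$ for some $h\in H$. For $\alpha\in I$ we have $\ell_{p(T_{s_\alpha}-q)}=0$, and hence $(T_{s_\alpha}-q)h=0$. Thus $h\in N$ by (H2). Subtracting evaluation at $h$, we may assume that $\varphi(\ell_p)=0$ for all $p$.

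Take $f\in N^*$, $\phi\in\operatorname{Hom}_H(M,H)$ and $p\in M$. Put $\sigma=p\,\phi(\cdot)\in S$. By (H2), $\phi f$ is left multiplication by some $h'\in H$. So $\sigma f=\ell_{ph'}$, and
$$p\,\phi(\varphi(f))=\sigma\varphi(f)=\varphi(\sigma f)=0.$$
Since $M$ is faithful and embeds in a free module, $\varphi(f)=0$. This proves the claim.

Let $M'=\Omega_{m,k}^{\otimes r}$. By the claim and adjunction,
$$\operatorname{End}_S\big((M')^*\big)\cong\operatorname{Hom}_H\big(M',(M')^{**}\big)\cong\operatorname{End}_H(M').$$
This bijection is inverse to the natural action of $S(m,r)_k$.

For the other centralizer, twist the functor $\operatorname{Hom}_H(-,H)$ by the anti-involution $T_w\mapsto T_{w^{-1}}$. By (H2), this gives a duality on finite direct sums of the modules $x_IH$ that fixes each of them. It reduces the remaining assertion to the one just proved, with $m$ and $n$ exchanged. ∎
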